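# A short proof of the sharp Dirichlet heat kernel estimates for relativistic stable processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Chen–Kim–Song estimates for the Dirichlet heat kernel of $m-(m^{2/\alpha}-\Delta)^{\alpha/2}$ in $C^{1,1}$ open sets, uniformly in $0\le m\le M$, using only textbook facts. We split off a compound Poisson process whose Lévy density is the expected profile of the heat kernel. Both bounds then follow from its first jump and one explicit barrier computation. The proof includes the fractional Laplacian, and it removes the factor $1/16$ from the exponential rate in the original upper bound.

## 1. Introduction

Let $d\ge1$, $0<\alpha<2$, $\beta=\alpha/2$ and $m\ge0$. Let $X=X^m$ be the Lévy process in $\mathbb R^d$ with characteristic exponent $(|\xi|^2+m^{2/\alpha})^{\beta}-m$. For a nonempty open set $D$, let $p_D=p^m_D$ be the transition density of $X$ killed on leaving $D$. Put
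$$\delta_D(x)=\operatorname{dist}(x,D^c),\qquad \phi(r)=e^{-r}\bigl(1+r^{(d+\alpha-1)/2}\bigr).$$

We say that $D$ satisfies the *ball condition with radius $r_0$* if every $z\in\partial D$ lies on the boundaries of two open balls of radius $r_0$, one contained in $D$ and one in $D^c$. The set may be unbounded or disconnected. We allow $D=\mathbb R^d$, with $\delta_D\equiv\infty$.

A $C^{1,1}$ open set with characteristics $(r_0,\Lambda_0)$ in the sense of [6] satisfies this condition. Indeed, $r_0$ is defined there as the radius of the interior and exterior balls at nearest boundary points, and limits of such balls serve at every boundary point.

**Theorem.** *Let $D$ satisfy the ball condition with radius $r_0$. Let $M,T>0$ and $0\le m\le M$.*

*(i) For $0<t\le T$ and $x,y\in D$,*
$$p^m_D(t,x,y)\asymp\Bigl(1\wedge\frac{\delta_D(x)^{\beta}}{\sqrt t}\Bigr)\Bigl(1\wedge\frac{\delta_D(y)^{\beta}}{\sqrt t}\Bigr)\Bigl(t^{-d/\alpha}\wedge\frac{t\,\phi(m^{1/\alpha}|x-y|)}{|x-y|^{d+\alpha}}\Bigr).\tag{1}$$
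*The comparison constants depend only on $d,\alpha,r_0,M,T$.*

*(ii) Suppose $D$ is bounded. Let $\lambda_1$ be the smallest eigenvalue of $(m^{2/\alpha}-\Delta)^{\beta}-m$ in $D$ with zero exterior condition. Then $\lambda_1>0$, and for $t\ge T$ and $x,y\in D$,*
$$p^m_D(t,x,y)\asymp e^{-\lambda_1t}\,\delta_D(x)^{\beta}\delta_D(y)^{\beta}.$$
*The constants depend only on $d,\alpha,r_0,M,T$ and $\operatorname{diam}D$.*

### Previous results

Chen, Kim and Song proved the case $m=0$ in [5]. They proved the case $0<m\le M$ in [6, Theorem 1.1], with $\phi(m^{1/\alpha}|x-y|/16)$ in the upper bound. Since $\phi(r)\le C\phi(r/16)$, the theorem above contains theirs. Their proof uses the main theorem of [5], a uniform comparison of Green functions, a uniform parabolic Harnack inequality, and the boundary Harnack principle for stable processes.

Later proofs treat larger classes of processes.

- The paper [7] treats subordinate Brownian motions by parabolic and boundary Harnack inequalities. Its upper bound is evaluated at $|x-y|/4$.
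- K.-Y. Kim and P. Kim [15] replace the boundary Harnack principle by test functions and treat $C^{1,\eta}$ sets. Their upper bound is evaluated at $|x-y|/6$. See also [14].
- For bounded $D$, the Feynman–Kac stability theorem of [8] transfers the estimates of [5] to $m>0$ by means of 3P inequalities.
- The most economical earlier approach I know is that of Bogdan, Grzywny and Ryznar [3]. It rests on separate estimates of the free kernel and on the barriers of [4], which are built from the renewal function of a ladder-height process. Its estimates that are sharp at all distances require global scaling, which fails for $m>0$.
- More recent approaches go through approximate factorization for polynomially decaying kernels [9], or through parabolic boundary regularity and a Hopf lemma [18].

### What is new

The main contribution is the proof. It uses no Harnack inequality, no Green function or Poisson kernel, no fluctuation theory, and no earlier Dirichlet heat kernel or exit time estimate. It also gives the same function on both sides of (1), which I have not found in the literature for $m>0$ and general unbounded $D$.

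After rescaling, we cap the Lévy density at its value on the unit sphere and call the result $q$. We write $X=Y+Z$, where $Z$ is compound Poisson with Lévy density $q$. This one choice does three things.

1. Paths with exactly one jump of $Z$ give the whole lower bound, even when $x=y$. There are no cases according to $|x-y|$ and no iteration in time.
2. The lower bound implies $q*q\le Cq$. Stopping no later than the first jump of $Z$ then gives the upper bound with no loss in the exponent.
3. The generator of $Y$ is a bounded perturbation of the fractional Laplacian, so the same barriers work for all $m\le M$.

Several ingredients are known. Splitting off a finite part of the Lévy measure is classical (Meyer's construction). The one-jump bound is modelled on [2, Lemma 2] and [3, §1.3], where the two sets involved must be disjoint; here they may overlap. Comparing a barrier with a half-space solution, and correcting it by a higher power, are standard devices; see [15, 16]. The identity in (3) is from [17]. The subordination argument for (7) is the one used in [6], and we repeat it. Section 5 is the usual intrinsic ultracontractivity argument [11].

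## 2. Preliminaries

### Textbook facts

We use the strong Markov property, quasi-left-continuity and Dynkin's formula for Lévy processes, together with the following facts.

* **(F1)** The killed semigroup of a symmetric Lévy process in an open set is symmetric with respect to Lebesgue measure [1, Theorem II.5]. If $p_t$ is the density of $X_t-X_0$, then $0\le p_D(t,x,y)\le p_t(x-y)$. The kernel $p_D(t,\cdot,\cdot)$ is symmetric and continuous on $D\times D$ and satisfies the Chapman–Kolmogorov equation. These properties follow from Hunt's formula as in [10, Theorem 2.4].
* **(F2)** The density $\theta_t$ on $(0,\infty)$ with Laplace transform $e^{-t\lambda^\beta}$ satisfies $\theta_t(u)\le C_\beta\, t\,u^{-1-\beta}$. This follows by scaling, because $\theta_1$ is bounded and is $O(u^{-1-\beta})$ at infinity [13, §XVII.6].
* **(F3)** For $\gamma>0$ and $r\ge0$,
$$\int_0^\infty v^{-1-\gamma}e^{-1/(4v)-r^2v}\,dv\asymp e^{-r}(1+r)^{\gamma-1/2}.$$
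For $r>0$ the integral is a constant multiple of $r^\gamma K_\gamma(r)$, so this is the usual asymptotics of the Bessel function [12, 10.32.10, 10.30.2, 10.25.3].

### The free process

Let $\kappa=m^{1/\alpha}$, $g_u(z)=(4\pi u)^{-d/2}e^{-|z|^2/(4u)}$ and $c_\beta=\beta/\Gamma(1-\beta)$. Recall that $\lambda^\beta=c_\beta\int_0^\infty(1-e^{-\lambda u})u^{-1-\beta}du$. Taking Fourier transforms shows that the transition density and the Lévy density of $X$ are
$$p_t(z)=e^{mt}\!\int_0^\infty\! g_u(z)e^{-\kappa^2u}\theta_t(u)\,du,\qquad \nu_m(z)=c_\beta\!\int_0^\infty\! g_u(z)e^{-\kappa^2u}\frac{du}{u^{1+\beta}}.\tag{2}$$
Thus $\nu_m$ is radially decreasing, $\nu_0$ is a constant multiple of $|z|^{-d-\alpha}$, and
$$\nu_m\le\nu_0,\qquad\int(\nu_0-\nu_m)\,dz=m,\qquad \nu_m(z)\asymp\frac{\phi(\kappa|z|)}{|z|^{d+\alpha}}.\tag{3}$$
The last relation is (F3) with $u=|z|^2v$ and $\gamma=(d+\alpha)/2$.

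### Reduction to unit scale

The process $r^{-1}X^m_{r^\alpha t}$ has mass $mr^\alpha$. Hence
$$p^m_D(t,x,y)=r^{-d}\,p^{mr^\alpha}_{D/r}(t/r^\alpha,x/r,y/r),$$
and the right side of (1) scales in exactly the same way.

Given $t\le T$, take $r=r_0(t/T)^{1/\alpha}\le r_0$. The new time is the fixed number $T/r_0^\alpha$, the new mass is at most $Mr_0^\alpha$, and $D/r$ satisfies the ball condition with radius $1$. After renaming $M$, it suffices to prove (1) for $r_0=1$ and each fixed $t>0$.

**Until the end of Section 4, we take $r_0=1$ and $0\le m\le M$, and all constants depend only on $d,\alpha,M,t$.**

Let $e_1$ be a unit vector, and define
$$q(z)=\nu_m(z)\wedge\nu_m(e_1),\qquad\Psi(x)=(1\wedge\delta_D(x))^\beta.$$
By (3), $\nu_m(e_1)\asymp1$. So the estimate to be proved is
$$p_D(t,x,y)\asymp\Psi(x)\Psi(y)\,q(x-y).\tag{4}$$

Again by (3),
$$q(z)\asymp(1+|z|)^{-d-\alpha}(1+\kappa|z|)^{(d+\alpha-1)/2}e^{-\kappa|z|}.\tag{5}$$
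Consequently
$$\omega:=\int q\,dz\le C,\qquad q(z+v)\asymp q(z)\quad\text{for }|v|\le5.\tag{6}$$
Fourier inversion gives $p_s\le Ce^{ms}s^{-d/\alpha}$, while (2) and (F2) give $p_s\le Cse^{ms}\nu_m$. Therefore
$$p_s(z)\le Cq(z)\qquad\text{for }t\le s\le2t,\ z\in\mathbb R^d.\tag{7}$$

### The decomposition

Write $X=Y+Z$, where $Y$ and $Z$ are independent symmetric pure-jump Lévy processes with Lévy densities $\nu_m-q$ and $q$. Under $\mathbb P_x$ we have $Y_0=x$ and $Z_0=0$. The jumps of $Y$ have length at most $1$, and $Z$ is compound Poisson with rate $\omega$. Let $\zeta_U$ be the first exit time of $Y$ from an open set $U$.

The generator of $Y$ is
$$Lf(x)=\frac12\int\bigl(f(x+z)+f(x-z)-2f(x)\bigr)(\nu_m-q)(z)\,dz.$$
Let $L_0$ be the same operator with $\nu_0$ in place of $\nu_m-q$. If $f$ is bounded and $C^2$ near $x$, then (3) and (6) give
$$|Lf(x)-L_0f(x)|\le2(m+\omega)\|f\|_\infty\le C\|f\|_\infty.\tag{8}$$

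We use Dynkin's formula in the following form. Let $f$ be bounded and uniformly continuous on $\mathbb R^d$, and $C^2$ in a bounded open set $U$. Suppose $Lf+af\ge b$ in $U$, with constants $a,b\ge0$. Then, for $x\in U$ and $\sigma=t\wedge\zeta_U$,
$$\mathbb E_x\bigl[e^{a\sigma}f(Y_\sigma)\bigr]\ge f(x)+b\,\mathbb E_x\sigma.\tag{9}$$
To see this, take an open set $V\Subset U$ and apply Dynkin's formula to mollifications $f_k$ of $f$, up to time $t\wedge\zeta_V$. We have $f_k\to f$ uniformly on $\mathbb R^d$ and $Lf_k\to Lf$ uniformly on $V$, so (9) holds for $V$. Now let $V\uparrow U$ along a sequence. By quasi-left-continuity, $t\wedge\zeta_V\to\sigma$ and $Y_{t\wedge\zeta_V}\to Y_\sigma$ almost surely, which gives (9).

## 3. Barriers

For either choice of sign, let
$$\rho(x)=\pm\frac{1-|x|^2}{1+|x|^2},\qquad h=(\rho_+)^\beta.$$
Then $0\le h\le1$, $h$ is uniformly continuous, and $\rho$ has bounded first and second derivatives. The set $\{\rho>0\}$ is the unit ball or its exterior.

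**Lemma 1.** *As $|x|\to1$ within $\{\rho>0\}$, $L_0h(x)$ stays bounded and $L_0(h^2)(x)\to+\infty$.*

*Proof.* **Step 1.** We check the classical identity $L_0(\ell_+^\beta)(0)=0$ for affine functions $\ell$ with $\ell(0)>0$. After passing to polar coordinates and rescaling each ray, it suffices to show that
$$I:=\int_0^\infty\bigl[(1+r)^\beta+(1-r)_+^\beta-2\bigr]r^{-1-\alpha}\,dr=0.$$
Integration by parts gives
$$2I=\lim_{\varepsilon\downarrow0}\Bigl[\int_\varepsilon^\infty(1+r)^{\beta-1}r^{-\alpha}dr-\int_\varepsilon^1(1-v)^{\beta-1}v^{-\alpha}dv\Bigr].$$
The substitution $r=v/(1-v)$ turns the first integral into $\int_{\varepsilon/(1+\varepsilon)}^1(1-v)^{\beta-1}v^{-\alpha}dv$. So the bracket is $O(\varepsilon^{2-\alpha})$, and $I=0$.

**Step 2.** Let $\frac12\le|x|\le2$ and $\rho(x)>0$, and put $\ell(z)=\rho(x)+\nabla\rho(x)\cdot z$. By Step 1,
$$|L_0h(x)|\le\int R(z)\,\nu_0(z)\,dz,\qquad R(z):=|h(x+z)-\ell(z)_+^\beta|.$$
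For $|z|>1$ we have $R(z)\le C|z|^\beta$, and this region contributes at most $C$.

For real $a$ and $b\ne0$ we have $|a_+^\beta-b_+^\beta|\le|a-b|\,|b|^{\beta-1}$. By homogeneity it is enough to check this for $b=\pm1$, where it is clear. Taylor's formula therefore gives
$$R(z)\le C|z|^2|\ell(z)|^{\beta-1}.$$
Since $|\nabla\rho(x)|\ge c$, integrating first in the direction of $\nabla\rho(x)$ gives
$$\int_{|z|\le r}|\ell(z)|^{\beta-1}dz\le Cr^{d-1}\int_{-r}^r|s|^{\beta-1}ds\le Cr^{d-1+\beta}.$$
Hence the shell $r/2<|z|\le r$ contributes at most $Cr^{2-d-\alpha}r^{d-1+\beta}=Cr^{1-\beta}$. Summing over $r=1,\frac12,\frac14,\dots$ yields $|L_0h(x)|\le C$.

**Step 3.** We have
$$L_0(h^2)(x)=2h(x)L_0h(x)+\int\bigl(h(x+z)-h(x)\bigr)^2\nu_0(z)\,dz.$$
The first term is bounded by Step 2. By rotation invariance we may let $x\to e_1$. By Fatou's lemma, the lower limit of the integral is at least $\int\rho(e_1+z)_+^\alpha\,\nu_0(z)\,dz$. This is infinite, because $\rho(e_1+z)\ge c|z|$ for small $z$ in a cone around $\nabla\rho(e_1)$. ∎

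**Lemma 2.** *(a) Let $B=B(0,1)$. For $x\in B$,*
$$\mathbb P_x(\zeta_B>t)\ge c\,(1-|x|)^\beta.$$

*(b) There is $\varepsilon=\varepsilon(d,\alpha,M)\in(0,1)$ such that, with $A=\{1<|x|<1+\varepsilon\}$ and $\sigma=t\wedge\zeta_A$,*
$$\mathbb E_x\sigma+\mathbb P_x(|Y_\sigma|>1)\le C\,(|x|-1)^\beta\qquad\text{for }x\in A.$$

*Proof.* In (a), take the plus sign in $\rho$ and let $f=h^2+h$. In (b), take the minus sign and let $f=h^2-2h$. In both cases Lemma 1 and (8) show that $Lf(x)\to+\infty$ as $|x|\to1$ within $\{\rho>0\}$, uniformly in $m\le M$.

(a) There is a compact set $K\subset B$, independent of $m$, such that $Lf\ge0$ in $B\setminus K$. On $K$ we have $f\ge c$ and, by (8), $Lf\ge-C$. So $Lf+af\ge0$ in $B$ for some constant $a\ge0$. Since $f\le2$, and $f=0$ outside $B$, (9) gives
$$(1-|x|)^\beta\le f(x)\le2e^{at}\,\mathbb P_x(\zeta_B>t).$$

(b) Choose $\varepsilon$ so that $Lf\ge1$ in $A$. Since $h\le-f\le2h$, (9) with $a=0$ and $b=1$ gives
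$$\mathbb E_x[\sigma+h(Y_\sigma)]\le2h(x)\le C(|x|-1)^\beta.$$
If $|Y_\sigma|>1$, then $\sigma=t$ or $|Y_\sigma|\ge1+\varepsilon$. In either case $\sigma+h(Y_\sigma)\ge c$. Markov's inequality completes the proof. ∎

## 4. Proof of part (i)

Let $x\in D$ with $\delta_D(x)<1$, and let $z$ be a nearest boundary point. Let $B_x\subset D$ and $B(b_x,1)\subset D^c$ be the two unit balls at $z$. Both $B_x$ and $B(x,\delta_D(x))$ are externally tangent to $B(b_x,1)$ at $z$, so their centres lie on the same ray from $z$. It follows that
$$|x-b_x|=1+\delta_D(x),\qquad x\in B_x,\qquad \delta_{B_x}(x)=\delta_D(x).$$
If $\delta_D(x)\ge1$, put $B_x=B(x,1)$. In all cases $B_x$ is a unit ball with $x\in B_x\subset D$ and $\delta_{B_x}(x)^\beta=\Psi(x)$.

### The lower bound

Fix $x,y\in D$, and put $U=B_x$ and $V=B_y$. These balls may overlap. Let $f\ge0$ be a bounded Borel function vanishing outside $V$, and write $Q_sf(v)=\mathbb E_v[f(Y_s);\,\zeta_V>s]$.

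On the event that $Z$ jumps exactly once in $[0,t]$, the time and size of the jump have joint density $e^{-\omega t}q(w)\,ds\,dw$. Keep only those paths in this event for which $X$ stays in $U$ before the jump, and in $V$ from the jump until time $t$. By independence and the Markov property of $Y$,
$$\int_V p_D(t,x,z)f(z)\,dz\ge e^{-\omega t}\int_0^t\mathbb E_x\Bigl[\int_Vq(v-Y_s)\,Q_{t-s}f(v)\,dv;\ \zeta_U>s\Bigr]ds.$$
Here $|(v-Y_s)-(y-x)|\le4$, so $q(v-Y_s)\ge c\,q(x-y)$ by (6). Lemma 2(a) gives $\mathbb P_x(\zeta_U>s)\ge c\Psi(x)$. By the symmetry of $Q_{t-s}$ and Lemma 2(a) again,
$$\int_VQ_{t-s}f(v)\,dv=\int_Vf(z)\,\mathbb P_z(\zeta_V>t-s)\,dz\ge c\int_Vf(z)\,\delta_V(z)^\beta dz.$$
Since $f$ is arbitrary,
$$p_D(t,x,z)\ge c\,\Psi(x)\,\delta_V(z)^\beta\,q(x-y)$$
for almost every $z\in V$, and by continuity for every $z\in V$. Taking $z=y$ proves the lower bound in (4).

In particular, $D=\mathbb R^d$ gives $q\le Cp_t$. Together with (7), this yields
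$$q*q\le C\,p_t*p_t=C\,p_{2t}\le Cq.\tag{10}$$

### The upper bound

We first show that
$$p_D(2t,x,y)\le C\,\Psi(x)\,q(x-y)\qquad\text{for }x,y\in D.\tag{11}$$
Let $\varepsilon$, $A$ and $\sigma$ be as in Lemma 2(b). If $\delta_D(x)\ge\varepsilon$, then (11) follows from (7). Otherwise, translate so that $b_x=0$. Then $D\subset\{|z|>1\}$, $x\in A$ and $|x|-1=\delta_D(x)$.

Let $S$ be the first jump time of $Z$, and let $\eta=\sigma\wedge S\le t$. A path that stays in $D$ until time $2t$ has $X_\eta\in D$. The strong Markov property of $(Y,Z)$ at $\eta$, followed by (7), gives for almost every $y\in D$
$$p_D(2t,x,y)\le\mathbb E_x\bigl[p_{2t-\eta}(X_\eta-y);\,X_\eta\in D\bigr]\le C\,\mathbb E_x\bigl[q(X_\eta-y);\,X_\eta\in D\bigr].$$
The jumps of $Y$ have length at most $1$. So for $s\le\sigma$ we have $|Y_s|\le3$, and hence $|Y_s-x|\le5$. We split the last expectation into two parts.

* On $\{\sigma<S\}$ we have $X_\eta=Y_\sigma$. By (6), this part is at most
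$$C\,q(x-y)\,\mathbb P_x(|Y_\sigma|>1).$$
* On $\{S\le\sigma\}$ we have $X_\eta=Y_S+Z_S$. The pair $(S,Z_S)$ is independent of $Y$ and has density $e^{-\omega s}q(w)$. By (10) and (6), this part is at most
$$\mathbb E_x\int_0^\sigma(q*q)(Y_s-y)\,ds\le C\,q(x-y)\,\mathbb E_x\sigma.$$

Lemma 2(b) now gives (11) for almost every $y\in D$, and continuity gives it for all $y\in D$.

Finally, by Chapman–Kolmogorov, symmetry, (11) and (10),
$$p_D(4t,x,y)=\int_Dp_D(2t,x,z)\,p_D(2t,y,z)\,dz\le C\,\Psi(x)\Psi(y)\,q(x-y).$$
Since $t>0$ was arbitrary, we may replace $t$ by $t/4$. This proves (4), and hence part (i). ∎

## 5. Proof of part (ii)

We return to the original scale. Constants now depend on $d,\alpha,r_0,M,T$ and $\operatorname{diam}D$. Put $H=\delta_D^\beta$. Since $D$ is bounded, part (i) gives
$$p_D(T,x,y)\asymp H(x)H(y).\tag{12}$$
Also $\int_DH^2\asymp1$, because $D$ is bounded and contains a ball of radius $r_0$.

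Let $P_s$ be the operator on $L^2(D)$ with kernel $p_D(s,\cdot,\cdot)$. By (12), the self-adjoint operator $P_T$ is Hilbert–Schmidt. Its largest eigenvalue is $e^{-\lambda_1T}$. Replacing a function by its absolute value does not decrease the Rayleigh quotient of $P_T$, so there is a corresponding eigenfunction $\varphi\ge0$.

Normalize it by $\int_DH\varphi=1$, and use the version $e^{\lambda_1T}P_T\varphi$, which is defined everywhere. Then $P_s\varphi=e^{-\lambda_1s}\varphi$ at every point of $D$, for all $s>0$. By (12),
$$e^{-\lambda_1T}\varphi=P_T\varphi\asymp H.$$
Multiplying by $H$ and integrating gives $e^{-\lambda_1T}\asymp\int_DH^2\asymp1$. Therefore $\varphi\asymp H$, and (12) is the required estimate at $t=T$.

For $t>T$,
$$p_D(t,x,y)=\int_Dp_D(t-T,x,z)\,p_D(T,z,y)\,dz\asymp H(y)\,P_{t-T}\varphi(x)\asymp e^{-\lambda_1t}H(x)H(y).$$
Finally, $p_D(t,x,x)\le p_t(0)\to0$ as $t\to\infty$, by Fourier inversion and dominated convergence. Hence $\lambda_1>0$. ∎
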